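# Contraction rates for deep horseshoe Gaussian processes: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo and Randrianarisoa showed that compositions of squared-exponential Gaussian processes with horseshoe scalings give posteriors that adapt to smoothness and to compositional structure, even when the input dimension grows with the sample size. We give a short, self-contained proof of their contraction theorems. It rests on a lower bound for the probability of $L^2(Q)$-balls that is uniform in the probability measure $Q$. This bound can therefore be applied, in each layer, to the random law of that layer's inputs. The proof needs no metric entropy, chaining, Gaussian concentration or extension theorem. The resulting rates are non-asymptotic, carry a smaller power of $\log n$, and have a prefactor that is polynomial rather than exponential in the effective dimension.

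## 1. Introduction

Contraction rates for Gaussian process (GP) priors are usually derived from the concentration function, which measures the prior mass of a supremum-norm ball around the truth [15]. For the squared-exponential kernel, this method gives adaptation to smoothness under a random rescaling [16]. With one scaling per coordinate, or with a selection step, it also gives adaptation to anisotropy and sparsity [2, 17].

A single GP cannot in general exploit a compositional structure [8]. Deep GPs [5] can, as Finocchio and Schmidt-Hieber [7] proved for a prior involving model selection and conditioned sample paths. Castillo and Randrianarisoa [CR] removed both devices. Their prior draws the scalings from the horseshoe distribution [4], whose small values freeze the paths along irrelevant coordinates. Their main results, Theorems 3 and 4 of [CR], give near-minimax rates in fixed and in growing dimension.

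The proof in [CR] works in the supremum norm. It bounds the entropy of a ball of the reproducing kernel Hilbert space by analytic continuation. It converts this to a small ball estimate through the theory of [12, 13] and a duality theorem for entropy numbers. It then uses Whitney's extension theorem for approximation, and Dudley's bound and Gaussian concentration for the frozen coordinates. The dimension has to be tracked through each step.

We show that these steps can be avoided, thanks to three observations.

1. *The supremum norm is not needed to compose layers.* Given the lower layers, the next one only has to be accurate in $L^2(Q)$, where $Q$ is the law of its inputs. By independence, a bound that is uniform in $Q$ suffices.
2. *Such a bound follows from pointwise second moments.* We condition finitely many Gaussian coordinates and apply Markov's inequality. One Taylor expansion of the cosine and sine counts these coordinates. Freezing reduces to a one-line variance computation.
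3. *The target need not be extended outside the cube.* Averaging its Taylor polynomials against a positive band-limited kernel gives the required approximation directly.

*Sources of the ingredients.* The prior, the statements, the idea of freezing and the two ranges used for the scalings come from [CR]. The propagation of errors through a composition follows [14, 7]. Observation 1 is the counterpart, for prior mass, of the device of covering each layer under the pushed-forward input law [9, 10]. Deriving small ball bounds from finite-rank approximations goes back at least to [13]. Jiang and Tokdar [11] study $L^2$-balls for this kernel, by entropy methods and under a Gaussian design. The rank in Lemma 3 has the order found in [1] for the statistical dimension of the Gaussian kernel. Band-limited approximants are used in [16, 2], and averaged Taylor polynomials are classical [6]. Lemma 1 is a version of the standard argument for tempered posteriors [18, 3].

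Section 2 describes the setting. Sections 3 and 4 state the shallow and deep results, which are discussed in Section 5. Section 6 deduces them from Theorem 1, and Section 7 proves that theorem. Two short appendices treat the horseshoe distribution and tempered posteriors.

*Notation.* Let $I=[-1,1]$, and let $\Psi(x)=(x\wedge1)\vee(-1)$, applied coordinatewise to vectors. We write $|x|_1$ and $|x|_\infty$ for the usual vector norms, $x_S=(x_j)_{j\in S}$, and $\|\cdot\|_Q$ for the norm of $L^2(Q)$. The Fourier transform is $\hat w(u)=\int e^{-iu\cdot x}w(x)\,dx$. Constants $C$ may change from line to line.

## 2. The deep horseshoe GP prior

We observe independent pairs $(X_i,Y_i)$, $i\le n$, with
$$Y_i=f_0(X_i)+\varepsilon_i .$$
Here $X_i$ has an arbitrary law $\mu$ on $I^d$, and $\varepsilon_i\sim\mathcal N(0,\sigma_0^2)$ is independent of $X_i$.

### 2.1. Structural assumptions

Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta>0$. For $g$ defined on $I^t$, the inequality $\|g\|_{\beta,\infty}\le K$ means that $|\partial^kg|\le K$ for $|k|_1\le\lfloor\beta\rfloor$, and that
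$$|\partial^kg(x)-\partial^kg(y)|\le K|x-y|_\infty^{\beta-\lfloor\beta\rfloor}\qquad\text{for }|k|_1=\lfloor\beta\rfloor .$$
For $1\le t\le d$, the class $\mathcal F_{VS}(K,\beta,d,t)$ consists of the functions $h(x)=g(x_S)$ on $I^d$ with $|S|=t$, $\|g\|_\infty\le1$ and $\|g\|_{\beta,\infty}\le K$. We call $S$ the active set of $h$.

Let $\lambda=(q,d_1,\dots,d_q,t_0,\dots,t_q)$ and $\boldsymbol\beta=(\beta_0,\dots,\beta_q)$, and put $d_0=d$, $d_{q+1}=1$. The class $\mathcal F_{deep}(\lambda,\boldsymbol\beta,K)$ consists of the compositions $h_q\circ\dots\circ h_0$ in which each $h_i:I^{d_i}\to I^{d_{i+1}}$ has coordinates $h_{ij}\in\mathcal F_{VS}(K,\beta_i,d_i,t_i)$. We set
$$\alpha_i=\prod_{l=i+1}^q(\beta_l\wedge1),\qquad \gamma_i=\alpha_i\beta_i .$$

### 2.2. Key ingredient: prior mass in $L^2(\mu)$

Let $L_f$ be the likelihood ratio of $f$ to $f_0$. For a prior $\Pi$ and $0<\rho<1$, the tempered posterior is
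$$\Pi_\rho[F\mid X,Y]=\frac{\int_FL_f^\rho\,d\Pi(f)}{\int L_f^\rho\,d\Pi(f)} .$$

**Lemma 1.** *Let $\Pi$ be a prior on continuous functions from $I^d$ to $I$, and let $|f_0|\le 1$. Suppose that, for some $D,\varepsilon>0$,*
$$\Pi\big[\|f-f_0\|_\mu\le D\varepsilon\big]\ge e^{-Dn\varepsilon^2}.\tag{1}$$
*Then, for a constant $M$ depending only on $D,\rho,\sigma_0$,*
$$E_{f_0}\Pi_\rho\big[\|f-f_0\|_\mu\ge M\varepsilon\mid X,Y\big]\le e^{-n\varepsilon^2}.$$

The proof is in Appendix B.

### 2.3. The prior

For $A\in(0,\infty)^d$, let $W^A$ be the centred Gaussian process on $I^d$ with continuous paths and covariance $\exp\{-\sum_jA_j^2(x_j-y_j)^2\}$. The *single-layer prior* with scaling distribution $\pi$ on $(0,\infty)$ is the law of $\Psi(W^A)$ when the $A_j$ are i.i.d. with law $\pi$.

The half-horseshoe distribution $\pi_\tau$ is the law of $\tau|Z\Lambda|$, where $Z$ is standard normal, $\Lambda$ is standard Cauchy, and the two are independent. The single-layer prior with $\pi=\pi_\tau$ is denoted $\mathsf{HGP}(\tau)$.

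The prior $\mathsf{Deep\text{-}HGP}$ first draws an architecture $(q,d_1,\dots,d_q)$ from a fixed law giving positive weight to every architecture. It then sets $f=g_q\circ\dots\circ g_0$, where the coordinates $g_{ij}$ of $g_i:I^{d_i}\to I^{d_{i+1}}$ are independent with law $\mathsf{HGP}(\tau_i)$. In the variant $\mathsf{Deep\text{-}HGP}(q_{\max},d_{\max})$, the depth is fixed at $q_{\max}$ and all inner widths equal $d_{\max}$.

## 3. Main results I: the shallow case

### 3.1. Freezing of paths, uniformly over input distributions

The following bound for deterministic scalings is the only fact about Gaussian processes that the later results require.

**Theorem 1.** *For each $\beta>0$ there is $C_\beta\ge1$ with the following property. Let $K\ge1$, and let $h\in\mathcal F_{VS}(K,\beta,d,t)$ have active set $S$. Suppose that, for some $a\ge1$ and $\theta\ge0$,*
$$a\le A_j\le2a\quad(j\in S),\qquad \sum_{j\notin S}A_j^2\le\theta^2.\tag{2}$$
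*Then, for every probability measure $Q$ on $I^d$,*
$$P\Big[\|W^A-h\|_Q\le C_\beta K(t/a)^\beta+4\theta\Big]\ge\exp\Big\{-K^2(C_\beta a)^t\log^{1+t/2}(ea)\Big\}.$$

Since $h$ takes values in $I$, we have $|\Psi(W^A)-h|\le|W^A-h|$. The same bound therefore holds for $\Psi(W^A)$.

### 3.2. Single layer with random scalings

**Theorem 2.** *Let $n\ge3$, $K\ge1$, $B>0$ and $c_\beta=4C_\beta^2$. Let $\Pi$ be the single-layer prior with scaling distribution $\pi$. Suppose that $a\ge1$ and $0<\varepsilon\le1$ satisfy*
$$\varepsilon^2\ge c_\beta K^2(t/a)^{2\beta}\ \vee\ K^2(c_\beta a)^t\,\frac{\log^{1+t/2}n}{n},\tag{3}$$
$$\pi\big([0,B/\sqrt{nd}]\big)^{d-t}\,\pi([a,2a])^t\ge e^{-n\varepsilon^2}.\tag{4}$$
*Then there is $M=M(\rho,\sigma_0,B)$ such that, for all $f_0\in\mathcal F_{VS}(K,\beta,d,t)$,*
$$E_{f_0}\Pi_\rho\big[\|f-f_0\|_\mu\ge M\varepsilon\mid X,Y\big]\le e^{-n\varepsilon^2}.$$

This contains Theorem 2 of [CR]. In their notation, take $t=d^*$, $B=\xi/(8\sqrt\rho)$, $c_1=c_3=c_\beta$, $c_2=e^{2\beta}$ and $c_4=1$. Their hypotheses then imply (3) and (4), and our bound is smaller than theirs.

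## 4. Main results II: adaptation to structure and smoothness

### 4.1. Multilayer setting

One statement covers both fixed and growing dimension. Define
$$r_n=\max_{0\le i\le q}\ t_i^{\gamma_i}\left(\frac{\log^{1+t_i/2}n}{n}\right)^{\gamma_i/(2\gamma_i+t_i)}.\tag{5}$$

**Theorem 3.** *Let $n\ge3$, $K\ge1$ and $0<\rho<1$. Let $\Pi$ be the $\mathsf{Deep\text{-}HGP}$ prior, and suppose that, for some $B>0$,*
$$|\log\tau_i|+d_i\log(1+2nd_i\tau_i)\le B\log n,\qquad 0\le i\le q.\tag{6}$$
*Then, for all $f_0\in\mathcal F_{deep}(\lambda,\boldsymbol\beta,K)$,*
$$E_{f_0}\Pi_\rho\big[\|f-f_0\|_\mu\ge Mr_n\mid X,Y\big]\le e^{-nr_n^2}.$$
*The constant $M$ depends only on $q,d_1,\dots,d_q,\boldsymbol\beta,K,B,\rho,\sigma_0$ and the prior weight of the architecture. It does not depend on $n$, $d$, $t_0$ or $\mu$.*

*The same holds for $\mathsf{Deep\text{-}HGP}(q_{\max},d_{\max})$ if $q\le q_{\max}$ and $d_1,\dots,d_q\le d_{\max}$. In that case (6) is required for all layers of the prior, with $d_{\max}$ in place of $d_i$ for $i\ge1$, and $M$ also depends on $q_{\max}$ and $d_{\max}$.*

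The two main theorems of [CR] follow. Put
$$\varepsilon_{n,i}=\left(\frac{\log^{1+t_i}n}{n}\right)^{\gamma_i/(2\gamma_i+t_i)} .$$

**Corollary 1** (fixed dimensions; [CR, Theorem 3]). *Let $d,\lambda,\boldsymbol\beta,K$ and the $\tau_i>0$ be fixed, and let $\varepsilon_n=\max_i\varepsilon_{n,i}$. For either prior of Theorem 3 and any $M_n\to\infty$, uniformly over $f_0\in\mathcal F_{deep}(\lambda,\boldsymbol\beta,K)$,*
$$E_{f_0}\Pi_\rho\big[\|f-f_0\|_\mu\ge M_n\varepsilon_n\mid X,Y\big]\to0 .$$

**Corollary 2** (growing dimensions; [CR, Theorem 4]). *Let $t_0\le d\le C_1n^{C_2}$ vary with $n$, let $\tau_0=1/(nd^2)$, and keep the other parameters fixed. Then the conclusion of Corollary 1 holds with*
$$\varepsilon_n^2=K^2e^{2\beta_0t_0}\varepsilon_{n,0}^2\ \vee\ \max_{1\le i\le q}\varepsilon_{n,i}^2 .$$

*Proof of both corollaries.* For fixed $d_i$ and $\tau_i$, condition (6) holds for all $n\ge3$ with a suitable $B$. It also holds for $\tau_0=1/(nd^2)$, because $d\log(1+2/d)\le2$ and $|\log\tau_0|=O(\log n)$. Since $t_0^{\gamma_0}\le e^{\beta_0t_0}$, we have $r_n\le C\varepsilon_n$ in both cases. Finally, $nr_n^2\ge n^{1/(2\gamma_0+1)}\to\infty$. ∎

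The restriction $t_0\le(\log n)^{1/2-\delta}$ of [CR] is not needed.

### 4.2. Standard posteriors

Following [CR], one may treat the noise variance as unknown. Give it an independent Gamma prior with shape $(1-b)n/2+1$ and rate $b$, for a fixed $b\in(0,1)$.

**Corollary 3.** *For this augmented prior, Theorems 2 and 3 and Corollaries 1 and 2 hold for the marginal in $f$ of the untempered posterior. The constants depend on $b$ instead of $\rho$.*

The proof is in Appendix B.

## 5. Discussion

Compared with [CR], the rate (5) has $\log^{1+t_i/2}n$ in place of $\log^{1+t_i}n$, and a power of $t_0$ in place of an exponential. The first gain comes from the Gaussian tails of the spectral measure. The second comes from the positivity of the kernel in Lemma 4.

The proof of [CR, Theorem 4] calibrates the first layer against that layer's own rate. This leads to the requirement $\tau_0\lesssim\varepsilon_{n,0}^{(1-\alpha_0)/\alpha_0}/(d^2\sqrt n)$. For $\tau_0=1/(nd^2)$ and fixed $t_0$, that requirement appears to fail when $2\beta_0(1-2\alpha_0)>t_0$. Inequality (9) below uses the overall rate instead and covers these cases, so their statement stands.

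We do not recover the supremum-norm bound on the concentration function in [CR, Theorem 5], which none of the results above needs. We also do not address the question, raised in [CR], of the untempered posterior with known noise variance.

## 6. Proof of the main results

By Lemma 1, it is enough to verify (1).

### 6.1. Proof of Theorem 2

Condition (3) gives $n\varepsilon^2\ge\log n\ge1$ and $a\le n$. Hence $\log^{1+t/2}(ea)\le4^t\log^{1+t/2}n$.

By (4), the scalings satisfy (2) with $\theta=B/\sqrt n\le B\varepsilon$, with probability at least $e^{-n\varepsilon^2}$. Apply Theorem 1 with $Q=\mu$, conditionally on the scalings, and use (3). This yields
$$\Pi\big[\|f-f_0\|_\mu\le(1+4B)\varepsilon\big]\ge e^{-2n\varepsilon^2},$$
which implies (1). ∎

### 6.2. Proof of Theorem 3

Constants in this subsection depend only on the quantities allowed for $M$. Write $f_0=h_q\circ\dots\circ h_0$. In Steps 1–3 we condition on the event that the prior draws the architecture of $f_0$.

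*Step 1: choice of scales.* Let
$$b_i=\left(\frac{n}{\log^{1+t_i/2}n}\right)^{1/(2\gamma_i+t_i)},\qquad a_i=\frac{b_i}{2C_{\beta_i}},$$
so that $r_n=\max_i(t_i/b_i)^{\gamma_i}$. If some $a_i<1$, then $r_n$ is bounded below by a positive constant. The theorem is then trivial, since $\|f-f_0\|_\mu\le2$.

We may therefore assume $1\le a_i\le n$ and $b_i\ge2$ for all $i$. Then
$$(t_i/a_i)^{\beta_i}\le Cr_n^{1/\alpha_i},\tag{7}$$
$$t_i\log n\le b_i^{t_i}\log^{1+t_i/2}n=nb_i^{-2\gamma_i}\le nr_n^2.\tag{8}$$
We also have
$$1/n\le r_n^{1/\alpha_i}.\tag{9}$$
Indeed, (5) gives $r_n\ge n^{-(\gamma_k\wedge1/2)}$ for every $k$. Either $\alpha_i=1$, or $\alpha_i=\gamma_k$ for the first $k>i$ with $\beta_k<1$. In both cases $r_n\ge n^{-\alpha_i}$.

*Step 2: one coordinate of one layer.* Let $S$ be the active set of $h_{ij}$, and let $A$ be the scalings of $g_{ij}$. Consider the event that $A_k\in[a_i,2a_i]$ for $k\in S$ and $A_k\le1/(nd_i)$ for $k\notin S$. By Lemma 5 in Appendix A, together with (6) and (8), minus the logarithm of its probability is at most
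$$t_i\big(C+|\log(a_i/\tau_i)|\big)+d_i\log(1+2nd_i\tau_i)\le Ct_i\log n\le Cnr_n^2 .$$

On this event, (2) holds with $\theta=1/n$. By (7) and (9), the radius in Theorem 1 is at most $Cr_n^{1/\alpha_i}$. By (8), the exponent there is at most
$$K^2(b_i/2)^{t_i}(2\log n)^{1+t_i/2}\le2K^2nr_n^2 .$$
Hence there is a constant $D_0$ such that, for **every** probability measure $Q$ on $I^{d_i}$,
$$P\big[\|g_{ij}-h_{ij}\|_Q\le D_0r_n^{1/\alpha_i}\big]\ge e^{-D_0nr_n^2}.\tag{10}$$

*Step 3: composition.* Put $G_i=g_i\circ\dots\circ g_0$ and $H_i=h_i\circ\dots\circ h_0$. Let $Q_0=\mu$, and for $i\ge1$ let $Q_i$ be the image of $\mu$ under $G_{i-1}$. Define
$$\mathcal E_i=\big\{\|g_{ij}-h_{ij}\|_{Q_i}\le D_0r_n^{1/\alpha_i}\text{ for all }j\le d_{i+1}\big\}.$$
The measure $Q_i$ depends only on $g_0,\dots,g_{i-1}$. The $g_{ij}$ are independent of these layers and of one another. So (10) gives
$$P[\mathcal E_i\mid g_0,\dots,g_{i-1}]\ge e^{-D_0d_{i+1}nr_n^2},$$
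and successive conditioning yields $P[\bigcap_i\mathcal E_i]\ge e^{-Cnr_n^2}$.

Work on this intersection, and set $\Delta_i=\big\|\,|G_i-H_i|_\infty\big\|_\mu$. Then $\Delta_0\le Cr_n^{1/\alpha_0}$. For $i\ge1$, decompose
$$G_i-H_i=(g_i-h_i)\circ G_{i-1}+(h_i\circ G_{i-1}-h_i\circ H_{i-1}).$$
The Hölder condition gives $|h_i(x)-h_i(y)|_\infty\le Kd_i|x-y|_\infty^{\beta_i\wedge1}$. By the definition of $\mathcal E_i$ and Jensen's inequality,
$$\Delta_i\le D_0\sqrt{d_{i+1}}\;r_n^{1/\alpha_i}+Kd_i\,\Delta_{i-1}^{\beta_i\wedge1}.$$
Since $\alpha_{i-1}=(\beta_i\wedge1)\alpha_i$, induction gives $\Delta_i\le Cr_n^{1/\alpha_i}$. For $i=q$ this reads $\|f-f_0\|_\mu\le Cr_n$.

The architecture has a fixed positive prior weight, and $nr_n^2\ge1$ by (8). Thus (1) holds with $\varepsilon=r_n$, which proves the first assertion.

*Step 4: fixed architecture.* We rewrite $f_0$ with depth $q_{\max}$ and inner widths $d_{\max}$. Extra inputs are ignored and extra outputs are set to zero. After layer $q$ we append layers $x\mapsto(x_1,0,\dots,0)$, the final one being $x\mapsto x_1$.

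The appended layers have one active variable and Hölder norm at most $1$ for the smoothness $\beta_q\vee1$. They leave $\alpha_0,\dots,\alpha_q$ unchanged. Because $\log^{3/2}n\le n$, their terms in (5) do not exceed the term $i=q$. So $r_n$ is unchanged, and Steps 1–3 apply to the new representation. ∎

## 7. Dimension-dependent bounds for the squared-exponential process

This section proves Theorem 1. We assume (2) throughout, and constants depend only on $\beta$.

Let $\nu$ be the law of a vector $U$ with independent $\mathcal N(0,2A_j^2)$ coordinates. Put $\operatorname{cas}=\cos+\sin$; this function and all its derivatives are bounded by $\sqrt2$. In the real space $L^2(\nu)$, define
$$\Phi_x(u)=\operatorname{cas}(u\cdot x),\qquad x\in I^d .$$
From $\operatorname{cas}(s)\operatorname{cas}(s')=\cos(s-s')+\sin(s+s')$ we get
$$\langle\Phi_x,\Phi_y\rangle=\exp\Big\{-\sum_jA_j^2(x_j-y_j)^2\Big\}.$$
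We may therefore take $W^A$ to be the continuous version of $x\mapsto\mathbb W(\Phi_x)$. Here $\mathbb W$ is the centred Gaussian process on $L^2(\nu)$ whose covariance is the inner product.

### 7.1. Conditioning finitely many coordinates

**Lemma 2.** *Let $V\subset L^2(\nu)$ be a subspace of dimension at most $N$ with $\operatorname{dist}(\Phi_x,V)\le\delta$ for all $x\in I^d$. Let $\eta\in L^2(\nu)$ and $h_\eta(x)=\langle\eta,\Phi_x\rangle$. For every $\epsilon\in(0,1]$ and every probability measure $Q$ on $I^d$,*
$$P\big[\|W^A-h_\eta\|_Q\le\sqrt2(\epsilon+\delta)\big]\ge\tfrac12\,e^{-\|\eta\|^2/2}(\epsilon/3)^{N+1}.$$

*Proof.* Choose orthonormal vectors $v_0,\dots,v_k$, with $k\le N$, whose span contains $V$ and such that $\eta=mv_0$ with $m=\|\eta\|$. Set $Z_l=\mathbb W(v_l)$ and $\phi_l(x)=\langle\Phi_x,v_l\rangle$. For each $x$, almost surely,
$$W^A(x)-h_\eta(x)=\phi_0(x)(Z_0-m)+\sum_{l=1}^k\phi_l(x)Z_l+R(x).$$
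The remainder $R(x)$ is centred, is independent of the $Z_l$, and has variance at most $\delta^2$. Also $\sum_l\phi_l(x)^2\le\|\Phi_x\|^2=1$.

Let $\mathcal E=\{|Z_0-m|\le\epsilon,\ |Z_1|\le\epsilon,\dots,|Z_k|\le\epsilon\}$. Given $\mathcal E$, the summands above are still independent, and all but the first are centred. Therefore
$$E\big[(W^A(x)-h_\eta(x))^2\mid\mathcal E\big]\le\epsilon^2+\delta^2\qquad\text{for all }x .$$
Integrate with respect to $Q$ and apply Markov's inequality. The event in the lemma then has conditional probability at least $1/2$.

It remains to bound $P[\mathcal E]$. For any real $m$,
$$P[|Z_0-m|\le\epsilon]=e^{-m^2/2}\int_{-\epsilon}^{\epsilon}\cosh(mz)\,\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz\ge e^{-m^2/2}\,\frac\epsilon3 .$$
Using this also with $m=0$ for $Z_1,\dots,Z_k$ completes the proof. ∎

### 7.2. The number of coordinates

**Lemma 3.** *The hypothesis of Lemma 2 holds with $\delta=a^{-\beta}+2\theta$ and $N\le\big(Ca\sqrt{\log(ea)}\big)^t$.*

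*Proof.* Let $\Phi_x^S(u)=\operatorname{cas}(u_S\cdot x_S)$. The frozen coordinates contribute
$$\|\Phi_x-\Phi_x^S\|^2\le2E\Big(\sum_{j\notin S}U_jx_j\Big)^2\le4\theta^2 .$$
It remains to approximate $\Phi_x^S$ within $a^{-\beta}$. Put
$$\ell=1+\beta\log a,\qquad T=6a\sqrt\ell,\qquad k=\lceil e^2tT+\ell\rceil,\qquad \Omega=\{u:|u_S|_1\le tT\}.$$
Let $V$ be the space of functions $\mathbf 1_\Omega(u)\,p(u_S)$, where $p$ is a polynomial of total degree less than $k$.

For $j\in S$ and $s>0$ we have $Ee^{s|U_j|}\le2e^{4a^2s^2}$. Markov's inequality with $s=T/(8a^2)$ gives
$$\nu(\Omega^c)\le\big(2e^{-T^2/(16a^2)}\big)^t\le2e^{-2\ell}.$$
On $\Omega$ we have $|u_S\cdot x_S|\le tT$. Replacing $\operatorname{cas}$ by its Taylor polynomial of degree $k-1$ at $0$ therefore causes an error of at most
$$\sqrt2\,\frac{(tT)^k}{k!}\le\sqrt2\Big(\frac{etT}{k}\Big)^k\le\sqrt2\,e^{-\ell}.$$
Hence $\operatorname{dist}(\Phi_x^S,V)^2\le2e^{-2\ell}+2\nu(\Omega^c)\le6e^{-2\ell}\le a^{-2\beta}$.

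Finally, since $\ell\le(1+\beta)\log(ea)\le(1+\beta)a$,
$$\dim V\le\binom{k-1+t}{t}\le\big(e(e^2T+\ell+1)\big)^t\le\big(Ca\sqrt{\log(ea)}\big)^t. \qquad∎$$

### 7.3. Approximation without extension

**Lemma 4.** *Let $g:I^t\to\mathbb R$ satisfy $\|g\|_{\beta,\infty}\le K$. There is a continuous integrable function $w:\mathbb R^t\to\mathbb R$, with $\hat w$ supported in $[-a,a]^t$, such that*
$$\sup_{I^t}|w-g|\le CK(t/a)^\beta,\qquad \|w\|_{L^2(\mathbb R^t)}\le KC^t .$$

*Proof.* Fix a Schwartz probability density $\kappa$ on $\mathbb R$ with $\hat\kappa$ supported in $[-1,1]$. For example, normalise the square of the Fourier transform of an even smooth bump function supported in $[-\frac12,\frac12]$. Let $\kappa_a(z)=\prod_{j\le t}a\kappa(az_j)$. Minkowski's inequality in $L^{\beta\vee1}$ gives
$$\int|z|_1^\beta\,\kappa_a(z)\,dz\le C(t/a)^\beta.\tag{11}$$

Let $P_z$ be the Taylor polynomial of $g$ of degree $\lfloor\beta\rfloor$ at $z\in I^t$. By Taylor's formula and the multinomial theorem,
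$$|P_z(x)-g(x)|\le K|x-z|_1^\beta\quad(x\in I^t),\qquad |P_z(x)|\le K(1+|x-z|_1)^\beta\quad(x\in\mathbb R^t).$$
With $J=[-2,2]^t$, define the continuous function
$$w(x)=\int_JP_{\Psi(y)}(x)\,\kappa_a(x-y)\,dy .$$

*Error.* For $x\in I^t$,
$$w(x)-g(x)=\int\big(\mathbf 1_J(y)P_{\Psi(y)}(x)-g(x)\big)\kappa_a(x-y)\,dy .$$
The bracket is at most $K|x-y|_1^\beta$ in absolute value. For $y\in J$ this holds because $|x-\Psi(y)|_1\le|x-y|_1$. For $y\notin J$ it holds because $|g(x)|\le K$ and $|x-y|_1\ge1$. The first bound now follows from (11).

*Norm.* For $y\in J$ we have $|y-\Psi(y)|_1\le t$. Thus $|w|\le K\,\mathbf 1_J*\chi$, where $\chi(z)=(1+t+|z|_1)^\beta\kappa_a(z)$. By (11) and $a\ge1$, we have $\int\chi\le Ct^\beta$. So $w$ is integrable, and Young's inequality gives $\|w\|_2\le CK2^tt^\beta$, which is the second bound.

*Spectrum.* Multiplying by a polynomial differentiates the Fourier transform and does not enlarge its support. Each function $x\mapsto P_{\Psi(y)}(x)\kappa_a(x-y)$ therefore has its transform supported in $[-a,a]^t$. By Fubini's theorem, so does $w$. ∎

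### 7.4. Proof of Theorem 1

Write $h(x)=g(x_S)$, take $w$ from Lemma 4, and put $\tilde w=\operatorname{Re}\hat w-\operatorname{Im}\hat w$. The real part of $\hat w$ is even and its imaginary part is odd. Fourier inversion and Plancherel's identity thus give
$$w(y)=(2\pi)^{-t}\int\tilde w(u)\operatorname{cas}(u\cdot y)\,du,\qquad\|\tilde w\|_2^2=(2\pi)^t\|w\|_2^2 .$$

By (2), the density $\nu_S$ of $U_S$ is at least $(4\pi a)^{-t}$ on $[-a,a]^t$. Hence the function $\eta(u)=(2\pi)^{-t}\tilde w(u_S)/\nu_S(u_S)$ satisfies
$$\|\eta\|^2\le(2a)^t\|w\|_2^2\le K^2(Ca)^t .$$
Use the identity $\operatorname{cas}(s+s')=\operatorname{cas}(s)\cos s'+\operatorname{cas}(-s)\sin s'$ and integrate out the coordinates outside $S$. This gives
$$h_\eta(x)=w(x_S)\exp\Big\{-\sum_{j\notin S}A_j^2x_j^2\Big\}.$$
The exponential lies in $[1-(\theta^2\wedge1),1]$, and $|g|\le1$. Consequently
$$|h_\eta-h|\le CK(t/a)^\beta+\theta\qquad\text{on }I^d .$$

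Apply Lemma 2 with this $\eta$, the subspace of Lemma 3, and $\epsilon=a^{-\beta}$. The total radius is at most
$$2\sqrt2\,(a^{-\beta}+\theta)+CK(t/a)^\beta+\theta\le C_\beta K(t/a)^\beta+4\theta .$$
Minus the logarithm of the probability is at most
$$\log2+\tfrac12\|\eta\|^2+(N+1)\log(3a^\beta)\le K^2(C_\beta a)^t\log^{1+t/2}(ea),$$
provided $C_\beta$ is large enough. ∎

## Appendix A. The horseshoe distribution

**Lemma 5.** *There is a universal $c>0$ such that, for all $s,a,\tau>0$,*
$$\pi_\tau([0,s])\ge(1+2\tau/s)^{-1},\qquad\pi_\tau([a,2a])\ge c\,e^{-|\log(a/\tau)|}.$$

*Proof.* Treating $y\le1$ and $y\ge1$ separately shows that $\arctan(1/y)\le(2/y)\arctan y$. Equivalently, $P[|\Lambda|\le y]\ge(1+2/y)^{-1}$. Take $y=s/(\tau|Z|)$, and use Jensen's inequality with $E|Z|\le1$. This gives the first bound.

Next,
$$P[y\le|\Lambda|\le2y]\ge\frac{2y}{\pi(1+4y^2)}\ge\frac2{5\pi}\min(y,1/y).$$
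Take $y=a/(\tau|Z|)$ and restrict to $1\le|Z|\le2$ to get the second bound. ∎

## Appendix B. Tempered and standard posteriors

*Proof of Lemma 1.* For real $s$, integrating out the noise gives
$$E_{f_0}L_f^s=\Big(\int e^{s(s-1)(f-f_0)^2/(2\sigma_0^2)}\,d\mu\Big)^n\le e^{n\,\omega(s)\|f-f_0\|_\mu^2},\qquad\omega(s)=\frac{e^{2s(s-1)/\sigma_0^2}-1}{4}.\tag{12}$$
The inequality bounds the convex exponential by its chord, using $(f-f_0)^2\in[0,4]$. Note that $\omega(\rho)<0<\omega(-\rho)$.

Let $\mathcal B$ be the ball in (1), and let $F=\{\|f-f_0\|_\mu\ge M\varepsilon\}$. The Cauchy–Schwarz inequality gives $\Pi[\mathcal B]^2\le\int_{\mathcal B}L_f^\rho\,d\Pi\int_{\mathcal B}L_f^{-\rho}\,d\Pi$. Since a probability is at most its square root,
$$\Pi_\rho[F\mid X,Y]\le\Big(\int_FL_f^\rho\,d\Pi\Big)^{1/2}\Big(\Pi[\mathcal B]^{-2}\int_{\mathcal B}L_f^{-\rho}\,d\Pi\Big)^{1/2}.$$
Take expectations, apply Cauchy–Schwarz again, and use (12) and (1):
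$$E_{f_0}\Pi_\rho[F\mid X,Y]\le\exp\Big\{\tfrac12n\varepsilon^2\big(\omega(\rho)M^2+\omega(-\rho)D^2+D\big)\Big\}.$$
For $M$ large enough this is at most $e^{-n\varepsilon^2}$. ∎

*Proof of Corollary 3.* We use the change of variable $v=b\sigma^2$ from [CR]. The posterior of $(f,v)$ is proportional to
$$v^{-bn/2}\exp\Big\{-\frac b{2v}\sum_i(Y_i-f(X_i))^2\Big\}\,e^{-v}\,dv\,d\Pi(f).$$
This is the $b$-tempered posterior for the prior $\Pi\otimes\mathrm{Exp}(1)$ on the regression function and the variance.

Put $v_s=(1-s)v+s\sigma_0^2$ and $k_s=(v^{1-s}\sigma_0^{2s}/v_s)^{1/2}$. When $v_s>0$, the likelihood ratio $L_{f,v}$ of $(f,v)$ to $(f_0,\sigma_0^2)$ satisfies
$$E_{f_0}L_{f,v}^s=\Big(k_s\int e^{s(s-1)(f-f_0)^2/(2v_s)}\,d\mu\Big)^n .$$

For $s=b$ we have $k_b\le1$, and $k_b\le1/e$ once $v$ exceeds a constant. For smaller $v$, the quantity $v_b$ is bounded and the chord bound applies. So $E_{f_0}L_{f,v}^b\le e^{-cn\|f-f_0\|_\mu^2}$ for all $v$, with $c=c(b,\sigma_0)>0$.

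For $s=-b$ and $v\in[\sigma_0^2,\sigma_0^2+1/n]$, we have $v_{-b}\ge v\ge\sigma_0^2$ and $k_{-b}^n\le e^{1/\sigma_0^2}$. So (12) holds up to the factor $e^{1/\sigma_0^2}$. This interval has prior mass at least $e^{-\sigma_0^2-1}/n$.

Now repeat the proof of Lemma 1, with $\mathcal B$ replaced by its product with this interval. The conclusion follows from (1) whenever $n\varepsilon^2\ge\log n\ge 1$. Both conditions were verified in Section 6, apart from the trivial case of Step 1. ∎
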